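\documentclass[preprint,aps,prd,amsmath,amssymb]{revtex4}

\begin{document}
\title{Can any accumulation of infrared perturbations\\ end phantom inflation?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gravitational back reaction of cosmological perturbations on phantom inflation is bounded in the full nonlinear Einstein equations. Scalar and tensor modes of any infrared amplitude are allowed, no slow climb or gradient expansion is made, and the arrival of new modes at the Hubble radius is represented by a source that never switches off. Assuming that the source and the initial inhomogeneity are small on the Hubble scale, we prove that the change in the local expansion rate is bounded by an exponentially fading memory of both. It therefore does not grow with the infrared phase space, and the chaotic model has no critical field value at which inflation ends. For noise of Hubble amplitude with Gaussian tails, the probability of an exit within $N$ e-folds, at Hubble rates below $H_1$, is at most of order $N\exp(-c\,m_{pl}^2/H_1^2)$. The main estimate also holds for ordinary inflation and for a cosmological constant.
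\end{abstract}

\maketitle

\section{Introduction}

A scalar field with a reversed kinetic term, or phantom field, gives a simple model of dark energy with $w<-1$~\cite{Cal}. Its density rises as the universe expands, which can lead to a big rip~\cite{Rip}. Its vacuum is unstable, so it makes sense only as an effective theory with a cutoff~\cite{Carr}.

Such a field can also drive inflation~\cite{Piao}, but the homogeneous solution then has no way to stop~\cite{Sami,Vikman}. Wu and Yu~\cite{WY} proposed that infrared perturbations supply the exit. They evaluated the second order effective energy-momentum tensor of Ref.~\cite{MAB} for scalar modes, assuming slow climb and dropping gradients. For the potential $\frac12m^2\varphi^2$ their result is
\begin{equation}\label{WY}
\frac{\rho_{br}}{\rho_{bg}}\simeq-3\langle\Phi^2\rangle\simeq-\frac{2m^2\varphi^2}{3m_{pl}^4}\;,
\end{equation}
where $\langle\Phi^2\rangle$ is the variance of the Bardeen potential, summed over the modes that have left the Hubble radius. They concluded that inflation may end at $\varphi_{cr}=\sqrt{3/2}\,m_{pl}^2/m$. Similar mechanisms have been proposed for avoiding the big rip~\cite{WY2} and for screening a cosmological constant~\cite{TW}.

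Whether a local observer sees such an effect has long been debated~\cite{Unruh}. For one ordinary field the leading infrared term drops out of the local expansion rate~\cite{AW}. The curvature perturbation is conserved at leading order in gradients~\cite{SB,LMS} and order by order in loops~\cite{SZ}. An effect has been found when a second field is the clock~\cite{BGMV}, and gradient corrections are still being studied~\cite{Com}. These works expand in amplitudes or in gradients. The stability theorems of Friedrich~\cite{Fr} and Ringstr\"om~\cite{Ri} make neither expansion, and the latter are local in space. However, they follow one initial perturbation, so the supply of new modes, on which the proposed mechanism rests, is absent. This supply is included in stochastic inflation~\cite{Star}, which has recently been formulated and simulated in general relativity~\cite{Lau}. For phantom matter there are estimates of self-reproduction~\cite{Feng}, and studies of homogeneous anisotropic~\cite{TK} and silent~\cite{SBW} universes. We know of no nonlinear bound that is uniform in time while new modes keep arriving.

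In this paper we prove such a bound, Eq.~(\ref{main}), which takes the place of Eq.~(\ref{WY}). It involves the amplitude of the most recent modes and not the variance of the older ones. We then apply it to the chaotic model, where it excludes the exit for small sources and gives the bound (\ref{prob}) on the exit probability for random ones.

\section{Phantom inflation}

We set $8\pi G=1$, so that $m_{pl}^2=8\pi$, and use the signature $(-+++)$. The Lagrangian is
\begin{equation}
{\cal L}=-\tfrac12\eta\,\partial^\mu\varphi\,\partial_\mu\varphi-V(\varphi)\;,
\end{equation}
with $\eta=-1$ for a phantom field and $\eta=1$ for an ordinary one. A flat homogeneous universe obeys $3H^2=\frac12\eta\dot\varphi^2+V$ and $\dot H=-\frac12\eta\dot\varphi^2$. In Hamilton-Jacobi form~\cite{SB} a solution is given by $H=W(\varphi)>0$ and $\dot\varphi=bW$, where
\begin{equation}\label{HJ}
b=-2\eta\frac{W'}{W}\;,\qquad \epsilon=\tfrac12\eta b^2\;,\qquad V=(3-\epsilon)W^2\;.
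\end{equation}
Differentiation gives
\begin{equation}
-\eta V'=q\,b\,W^2\;,\qquad q=3-\epsilon+b'\;.
\end{equation}
The usual slow climb parameters are $\epsilon$ and $\epsilon-b'$. We do not need them to be small. We assume only that, on an interval ${\cal I}$ of field values, $b$ and each of its derivatives are bounded and
\begin{equation}\label{cond}
\min\{1,\;1-\epsilon,\;1-b',\;q\}\geq2\kappa
\end{equation}
for a constant $\kappa>0$.

A phantom field with $V\propto e^{\lambda\varphi}$ has $b=\lambda$, and satisfies Eq.~(\ref{cond}) on the whole line with $\kappa=1/2$, however large $\lambda$ is. The case $\lambda=0$ is a cosmological constant. For the chaotic phantom model we take
\begin{equation}\label{Wch}
W^2=\frac{m^2}{6}\Big(\varphi^2-\frac23\Big)\;,\qquad b=\frac{2\varphi}{\varphi^2-2/3}\;.
\end{equation}
Then Eq.~(\ref{cond}) holds for $\varphi>3$ with $\kappa=1/2$, and
\begin{equation}\label{mis}
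(3-\epsilon)W^2=\frac12m^2\varphi^2+\frac{4W^2}{3(\varphi^2-2/3)^2}\;.
\end{equation}
The last term will be accounted for as a source, so no approximation is involved.

\section{Gravitational back reaction}

Let the metric and the field contain the background together with all modes that have reached the Hubble radius. Shorter modes act on them through sources $S_{\mu\nu}$ and $J$:
\begin{equation}\label{EE}
R_{\mu\nu}=\eta\,\partial_\mu\varphi\,\partial_\nu\varphi+Vg_{\mu\nu}+S_{\mu\nu}\;,\qquad \Box\varphi=\eta V'-J\;,
\end{equation}
with $V=(3-\epsilon)W^2$. These equations can be read as the definition of the sources for any smooth metric and field, so the Bianchi identity holds automatically. The sources may include stochastic noise, the stress of short modes, other matter, or a change of the potential. Only their size will be used.

We use a synchronous slicing, $ds^2=-dt^2+g_{ij}dx^idx^j$, with $e_0=\partial_t$ and an orthonormal spatial frame $e_i$ that is parallel along $e_0$. Define
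\[
k_{ij}=g(\nabla_{e_i}e_0,e_j),\quad \theta=k_{ii},\quad \gamma_{ijl}=g(\nabla_{e_i}e_j,e_l),\quad \Pi=e_0\varphi,\quad \chi_i=e_i\varphi .
\]
Here $k_{ij}=k_{ji}$ and $\gamma_{ijl}=-\gamma_{ilj}$. The slices have covariant derivative $D$ and Ricci tensor ${\cal R}_{ij}=e_l\gamma_{ijl}-e_i\gamma_{ljl}+(\text{terms quadratic in }\gamma)$. The $3+1$ form of Eq.~(\ref{EE}) is as follows (see Ref.~\cite{FS} for the geometric identities):
\begin{align}
e_0k_{ij}+\theta k_{ij}&=-{\cal R}_{ij}+\eta\chi_i\chi_j+V\delta_{ij}+S_{ij}\;,\nonumber\\
e_0\gamma_{ijl}+k_{ip}\gamma_{pjl}&=D_jk_{il}-D_lk_{ij}\;,\nonumber\\
e_0\Pi+\theta\Pi&=D_i\chi_i-\eta V'+J\;,\nonumber\\
e_0\chi_i+k_{ij}\chi_j&=e_i\Pi\;,\nonumber\\
{\cal R}_{ii}+\theta^2-k_{ij}k_{ij}&=\eta(\Pi^2+\chi_i\chi_i)+2V+S_{00}+S_{ii}\;,\nonumber\\
D_ik_{ij}-D_j\theta&=\eta\Pi\chi_j+S_{0j}\;.\label{ADM}
\end{align}

As in the Hubble-normalized formalism~\cite{Ugg}, we make these quantities dimensionless, here with the local value of $W(\varphi)$:
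\begin{equation}
X_\mu=\frac{e_\mu}{W},\quad K_{ij}=\frac{k_{ij}}{W}-\delta_{ij},\quad \Gamma_{ijl}=\frac{\gamma_{ijl}}{W},\quad P=\frac{\Pi}{W}-b,\quad Q_i=\frac{\chi_i}{W}.
\end{equation}
We write $u=(K,\Gamma,P,Q)$, $Z_j=\Gamma_{ljl}$ and $f=(S_{\mu\nu},J)/W^2$, all in frame components. Since $X_0\varphi=b+P$ and $X_i\varphi=Q_i$, we have $X_0\ln W=-\epsilon-\frac12\eta bP$ and $X_i\ln W=-\frac12\eta bQ_i$. Eqs.~(\ref{ADM}) become
\begin{subequations}\label{sys}
\begin{align}
X_0K_{ij}&\doteq-(3-\epsilon)K_{ij}-(K_{ll}-\tfrac12\eta bP)\delta_{ij}-X_l\Gamma_{(ij)l}+X_{(i}Z_{j)}\;,\\
X_0\Gamma_{ijl}&\doteq-(1-\epsilon)\Gamma_{ijl}-\tfrac12\eta b(Q_j\delta_{il}-Q_l\delta_{ij})+X_jK_{il}-X_lK_{ij}\;,\\
X_0P&\doteq-(q-\epsilon)P-bK_{ll}+X_iQ_i\;,\\
X_0Q_i&\doteq-(1-b')Q_i+X_iP\;,\\
X_iZ_i&\doteq2K_{ll}-\eta bP\;,\label{ham}\\
X_iK_{ij}-X_jK_{ii}&\doteq0\;.\label{mom}
\end{align}
\end{subequations}
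The sign $\doteq$ means equality up to a remainder $r$, which is a quadratic form in $u$ plus a linear form in $f$. The remainder contains no derivatives, its coefficients are polynomials in $b$, and it will be kept throughout. The commutators are exactly
\begin{align}
[X_0,X_i]&=-(1-\epsilon)X_i-K_{ij}X_j+\tfrac12\eta b\,(PX_i-Q_iX_0)\;,\nonumber\\
[X_i,X_j]&=(\Gamma_{ijl}-\Gamma_{jil})X_l+\tfrac12\eta b\,(Q_iX_j-Q_jX_i)\;.\label{com}
\end{align}
The metric components, in which frozen infrared modes accumulate, enter these equations only through the vector fields $X_\mu$.

For a string $I=(i_1,\dots,i_n)$ of length $|I|=n$, put $u_I=X_{i_1}\cdots X_{i_n}u$, and define $f_I$ likewise. Then $u_I$ obeys Eqs.~(\ref{sys}), with $-n(1-\epsilon)u_I$ added to the right side of the four evolution equations and with a new remainder $r_I$. This remainder is a sum of products of factors $u_{I'}$ and $f_{I'}$, whose coefficients are polynomials in $b$ and its derivatives. Each product has three properties:
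\begin{enumerate}
\item[(a)] the lengths $|I'|$ add up to at most $n$;
\item[(b)] it has at most one factor of type $f$;
\item[(c)] if it has no such factor, it has at least two of type $u$.
\end{enumerate}
To prove this by induction, apply $X_j$ to the equations for $u_I$ and use Eq.~(\ref{com}). The first term of $[X_0,X_j]$ gives the additional damping. Differentiating a coefficient produces a factor $Q_j$. The remaining commutator terms have the form $uX_lu_I$ or $Q_jX_0u_I$, and in the latter $X_0u_I$ is replaced by its evolution equation. All these terms, as well as $X_jr_I$, satisfy (a)--(c) with $n+1$ in place of $n$.

Now choose one geodesic of the congruence as the observer, and define $N$ along it by $dN=Wdt$, with $N=0$ initially. This counts the e-folds up to a factor $1+K_{ll}/3$. For $y\in\mathbb R^3$ with $|y|\leq L\equiv5/\kappa$, let $(N,y)$ label the point reached from the observer at time $N$ by following $y^iX_i$ for unit parameter. We call this region, of radius $L$ in Hubble units, the tube. We consider times $0\leq N<N_1\leq\infty$ for which the fields and the frame are smooth on the tube and $\varphi\in{\cal I}$ there. For an integer $s\geq8$ to be fixed below, let
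\begin{equation}
\|v\|=\sup_{|y|\leq L}|v|+\sum_{|I|\leq s}\Big(\int_{|y|\leq L}|v_I|^2d^3y\Big)^{1/2},\qquad U(N)=\|u\|,\quad F(N)=\|f\|\;.
\end{equation}
Suppose for the moment that
\begin{equation}\label{boot}
U\leq\alpha
\end{equation}
up to the time considered, where $\alpha$ is small. We shall remove this assumption at the end. The constants denoted by $C$, and those implied by $O(\cdot)$, depend only on $\kappa$, $s$ and the bounds on $b$ and its derivatives. They do not depend on $N$ or $\alpha$.

We first determine the geometry of the tube. Write $[X_\nu,X_\rho]=c^\mu{}_{\nu\rho}X_\mu$, and let $\omega^\mu$ be the coframe dual to $X_\mu$. An infinitesimal change $(\Delta N,\Delta y)$ displaces the ray $\tau\mapsto(N,\tau y)$ by a vector $z^\mu X_\mu$. The structure equation $d\omega^\mu(X_\nu,X_\rho)=-c^\mu{}_{\nu\rho}$ gives
\begin{equation}\label{ray}
\frac{dz^\mu}{d\tau}=\delta^\mu_i\Delta y^i+c^\mu{}_{\nu i}\,y^iz^\nu\;,\qquad z(0)=(\Delta N,0,0,0)\;.
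\end{equation}
By Eq.~(\ref{com}), $c^j{}_{0i}=-(1-\epsilon)\delta^j_i+O(\alpha)$, and the other coefficients here are $O(\alpha)$. Since $X_i\varphi=Q_i$, both $\varphi$ and $\epsilon$ vary by $O(\alpha)$ along the ray. Integrating to $\tau=1$, we find $\omega^0=[1+O(\alpha)]dN$ and $\omega^i=dy^i-(1-\epsilon)y^idN+O(\alpha)$. Thus $(N,y)$ are local coordinates, and we pull all fields back to the cylinder $|y|\leq L$. There
\begin{equation}\label{X}
X_i=[\delta_{ij}+O(\alpha)]\,\partial_j\;,\qquad X_0=[1+O(\alpha)]\,\partial_N+[(1-\epsilon)y^i+O(\alpha)]\,\partial_i\;.
\end{equation}
With respect to $\omega^0\wedge\omega^1\wedge\omega^2\wedge\omega^3$ we have ${\rm div}X_\mu=-c^\nu{}_{\mu\nu}$, so
\begin{equation}\label{div}
{\rm div}X_0=3(1-\epsilon)+O(\alpha)\;,\qquad {\rm div}X_i=O(\alpha)\;.
\end{equation}
Only the value of $u$ at time $N$ was used in these formulas. Their errors therefore do not build up with time.

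By Eq.~(\ref{X}), the gradient of a function in $y$ is comparable to its derivatives along $X_i$. The Sobolev embeddings $W^{1,2}\subset L^6$ and $W^{1,6}\subset L^\infty$ on the ball then bound $\sup|v|$ by the $L^2$ norms of $v$, $X_iv$ and $X_iX_jv$. By (a), at most one factor in any term of $r_I$ has length above $s-2$ when $|I|\leq s$. We estimate that factor in $L^2$ and the others by their suprema. With (b) and (c) this gives
\begin{equation}\label{rem}
\sum_{|I|\leq s}\|r_I\|_{L^2}+\sum_{|I|\leq s-2}\sup|r_I|\leq C(F+U^2)\;.
\end{equation}

Next we estimate the highest derivatives. We use the energy identity of Fournodavlos and Smulevici~\cite{FS}, with the scalar field added. Define
\begin{align}
{\cal E}&=\tfrac12K_{ij}K_{ij}+\tfrac14\Gamma_{ijl}\Gamma_{ijl}+\tfrac12P^2+\tfrac12Q_iQ_i\;,\nonumber\\
{\cal F}_l&=-K_{ij}\Gamma_{ijl}+K_{lj}Z_j-K_{jj}Z_l+PQ_l\;.
\end{align}
The form ${\cal E}$ is positive for either sign of $\eta$. The Cauchy-Schwarz inequality gives $|{\cal F}|\leq(4+\sqrt3)|K||\Gamma|+|P||Q|\leq9{\cal E}$. When $X_0{\cal E}$ is computed from Eqs.~(\ref{sys}), the terms containing derivatives add up to
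\begin{equation}
X_l{\cal F}_l-Z_j(X_iK_{ij}-X_jK_{ii})+K_{jj}X_iZ_i\;.
\end{equation}
The constraints (\ref{ham}) and (\ref{mom}) remove the derivatives from the last two terms. The same calculation applies to $u_I$. Evaluating ${\cal E}$ and ${\cal F}$ on $u_I$ and using Eq.~(\ref{div}), we get
\begin{equation}\label{en}
{\rm div}({\cal E}X_0-{\cal F}_lX_l)\leq[C_0-(2n-3)(1-\epsilon)+O(\alpha)]\,{\cal E}+C|u_I||r_I|\;,
\end{equation}
where $C_0$ depends only on the bounds on $b$ and $b'$. We fix $s\geq8$ so that $2\kappa(2s-7)\geq C_0+5\kappa$. The bracket is then at most $-5\kappa+O(\alpha)$ for $n\geq s-2$.

On the wall $|y|=L$, the radial component of the current in Eq.~(\ref{en}) is at least $[(1-\epsilon)L-9-O(\alpha)]{\cal E}$. This is nonnegative because $(1-\epsilon)L\geq10$, so no energy enters the tube. Let $E$ be the sum of $\int{\cal E}(u_I)\,\omega^1\wedge\omega^2\wedge\omega^3$ over $s-2\leq|I|\leq s$. For small $\alpha$ the divergence theorem and Eq.~(\ref{rem}) yield
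\begin{equation}\label{dE}
\frac{dE}{dN}\leq-4\kappa E+C\sqrt E\,(F+U^2)\;.
\end{equation}
We introduce the comparison function
\begin{equation}
G(N)=e^{-3\kappa N/2}U(0)+\int_0^Ne^{-3\kappa(N-N')/2}(F+U^2)\,dN'\;.
\end{equation}
Eq.~(\ref{dE}) implies $\sqrt E\leq CG$. By the Sobolev bound,
\begin{equation}\label{sup}
\sup|u_I|\leq CG
\end{equation}
for $|I|=s-2$.

We extend Eq.~(\ref{sup}) to shorter strings by descending induction. Let $|I|=n\leq s-3$, and suppose that it holds for length $n+1$. The spatial derivatives in the equations for $u_I$ are then $O(G)$. Eliminating $K_{ll}$ with the constraint (\ref{ham}) for $u_I$, we obtain
\begin{align}
[X_0+1-b'+n(1-\epsilon)]\,Q_I&=O(G+F+U^2)\;,\nonumber\\
[X_0+q+n(1-\epsilon)]\,P_I&=O(G+F+U^2)\;,\nonumber\\
[X_0+3-\epsilon+n(1-\epsilon)]\,K_I&=O(G+F+U^2)\;,\nonumber\\
[X_0+(n+1)(1-\epsilon)]\,\Gamma_I&=O(|Q_I|+G+F+U^2)\;.
\end{align}
The field $X_0$ points outward on the wall, so its integral curves, followed backward, stay in the tube until $N=0$. By Eqs.~(\ref{cond}) and (\ref{X}), every damping rate is at least $7\kappa/4$ per unit $N$. Moreover $G(N')\leq e^{3\kappa(N-N')/2}G(N)$ for $N'\leq N$. Integration along these curves therefore bounds $Q_I$, $P_I$ and $K_I$ by
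\[
Ce^{-7\kappa N/4}U(0)+C\int_0^Ne^{-7\kappa(N-N')/4}(G+F+U^2)\,dN'\leq CG(N)\;.
\]
With $Q_I$ bounded, the same follows for $\Gamma_I$. This completes the induction.

We have shown that $U\leq C_1G$, with $C_1\geq1$ independent of $\alpha$. Choose $\alpha$ so small that also $\alpha C_1\leq\kappa/2$. Then $dG/dN=-\frac32\kappa G+F+U^2\leq-\kappa G+F$, and hence
\begin{equation}\label{mem}
U(N)\leq C_1{\cal M}(N)\;,\qquad {\cal M}(N)\equiv e^{-\kappa N}U(0)+\int_0^Ne^{-\kappa(N-N')}F(N')\,dN'\;.
\end{equation}
If ${\cal M}\leq\sigma_0\equiv\alpha/(2C_1)$, then Eq.~(\ref{boot}) holds initially and implies $U\leq\alpha/2$. By continuity it never fails, so it need not be assumed.

The local expansion rate is $H_{loc}=\theta/3$, and the equation of state inferred from it is $w=-1-2\dot H_{loc}/(3H_{loc}^2)$. In the spirit of Ref.~\cite{AW}, we compare with the homogeneous universe at the same value of the field, and set $\rho_{bg}=3W^2$ and $\rho_{br}=3H_{loc}^2-\rho_{bg}$. We have $H_{loc}=W(1+K_{ll}/3)$, and Eqs.~(\ref{sys}) give $\dot H_{loc}=W^2[-\epsilon+O(U+F)]$. This proves our main result.

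{\it Under condition (\ref{cond}) there are an integer $s$ and constants $\sigma_0,C>0$, depending only on $\kappa$ and the bounds on $b$ and its derivatives, with the following property. If $\varphi\in{\cal I}$ on the tube and ${\cal M}(N)\leq\sigma_0$ for $0\leq N<N_1\leq\infty$, then Eq.~(\ref{mem}) holds, and everywhere in the tube}
\begin{equation}\label{main}
\left|\frac{\rho_{br}}{\rho_{bg}}\right|\leq C{\cal M}(N)\;,\qquad \left|w+1-\tfrac23\epsilon\right|\leq C[{\cal M}(N)+F(N)]\;.
\end{equation}

Nothing is assumed outside the tube. Since ${\cal M}\leq U(0)+\sup F/\kappa$, a small source acting forever has a small effect forever. The geodesics do not focus, because $k_{ij}/W$ stays near $\delta_{ij}$. By the Gauss-Codazzi equations, the whole Riemann tensor in units of $W^2$ is within $C({\cal M}+F)$ of its homogeneous value. Curvature invariants therefore obey the same bound.

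A bounded source is compatible with a growing infrared phase space. To see this, take a homogeneous solution with $\varphi\in{\cal I}$ and replace its spatial metric by $a^2e^{2\zeta}d{\bf x}^2$, where
\[
\zeta=\sum_{n\geq0}\vartheta(N-n)\,\zeta_n(p_n{\bf x})\;.
\]
Here $\vartheta$ is a smooth step that rises from 0 to 1 on $[0,1]$, and $p_n$ is the value of $aWe^\zeta$ at ${\bf x}=0$, $N=n$. Let the $\zeta_n$ be independent copies of a smooth random field that is bounded, with $s+2$ derivatives, by a small number $\sigma$. Then $p_{n+1}\geq e^\kappa p_n$, so the derivatives of the old layers are bounded by a geometric series, and $F=O(\sigma)$ at all times for the observer at ${\bf x}=0$. The variance of $\zeta$ at that observer nevertheless grows in proportion to $N$.

When there is no source other than a change of the potential, the estimate also gives global existence in the tube, as long as its hypotheses persist. Suppose that the solution existed only for $N<N_1<\infty$. Differentiate Eq.~(\ref{ray}) in $y$ and use Eq.~(\ref{sup}). By induction on the number of derivatives, the Cauchy data on the ball are bounded in $C^{s-2}$, with a uniformly positive metric, as $N\to N_1$. The local existence theorem in wave coordinates~\cite{CB}, in which $\eta$ affects only lower order terms, then gives a smooth solution for a uniform time in the domain of dependence of the ball. The wall is spacelike and recedes into that domain, since $(1-\epsilon)L\geq10$. The tube thus extends past $N_1$, which is a contradiction.

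If ${\cal I}$ is the whole line, Eqs.~(\ref{cond}) and (\ref{main}) show at once that $w<-1/3$ for all time when $U(0)$ and $\sup F$ are small. For a phantom field with $V\propto e^{\lambda\varphi}$ and $\lambda>0$, sufficiently small values also give $w<-1$ and $d\varphi/dN=\lambda+P\geq\lambda/2$. The remaining proper time $\int dN/W$ is then finite, and the big rip is not avoided.

We turn to the chaotic model, where we must also show that the field cannot be pushed down to small values. From now on $\varphi$ is evaluated on the observer's world line and starts at $\varphi_0$. Let $F_{ex}$ be the norm of the source defined with the true potential $\frac12m^2\varphi^2$. By Eq.~(\ref{mis}) and the chain rule, $F\leq F_{ex}+C\varphi^{-4}$ as long as $U\leq\alpha$ and $\varphi$ is large. Suppose that
\begin{equation}\label{hyp}
\varphi_*\leq\varphi_0\leq\varphi_1\leq\infty\;,\qquad U(0)\leq\sigma\;,\qquad F_{ex}\leq\sigma\min\{1,\varphi/\varphi_1\}\;,
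\end{equation}
with $\varphi_*$ large and $\sigma$ small, and put $\varphi_-=\min\{\varphi_0/2,\sqrt{\varphi_1}\}$.

While $\varphi\geq\varphi_-$ and $U\leq\alpha$, we have ${\cal M}\leq C(\sigma+\varphi_-^{-4})\leq\sigma_0$. Hence $U\leq\alpha/2$ and $|d\varphi/dN|=|b+P|\leq1$. Assume that $\varphi$ reaches $\varphi_-$ for the first time at $N$. Then $N\geq\varphi_0/2\geq\varphi_-$, and $\varphi_-\leq\varphi(N')\leq\varphi_-+N-N'$ at earlier times. Using $\kappa=1/2$ and $\varphi_1\geq\varphi_-^2$ in Eq.~(\ref{mem}), we find
\begin{equation}
|P|\leq C\Big(\sigma e^{-\varphi_-/2}+\sigma\,\frac{\varphi_-+2}{\varphi_1}+\frac1{\varphi_-^4}\Big)\leq\frac{C(\sigma+\varphi_-^{-3})}{\varphi_-}<\frac1{\varphi_-}\;.
\end{equation}
But $b>2/\varphi_-$, so $d\varphi/dN>0$. This is impossible when $\varphi_-$ is first reached from above. Combining this with Eq.~(\ref{main}), and noting that $b$ does not contain $m$, we arrive at the following statement.

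{\it There are constants $\sigma,\varphi_*>0$, independent of $m$, such that for as long as Eq.~(\ref{hyp}) holds,}
\begin{equation}\label{noexit}
\varphi>\min\{\varphi_0/2,\sqrt{\varphi_1}\}\;,\qquad H_{loc}>0\;,\qquad |w+1|<\tfrac1{10}\;.
\end{equation}

No upper limit is placed on $\varphi$ or $N$. If $F_{ex}=0$, the inequality $\varphi(N)\leq\varphi(N')(1+N-N')$ gives ${\cal M}\leq C(e^{-N/2}+\varphi^{-4})$. Then $d\varphi^2/dN=4+O(\varphi^{-2}+\varphi e^{-N/2})$, and at late times
\begin{equation}\label{late}
\frac{\varphi^2}{4N}\to1\;,\qquad w=-1-\frac{4}{3\varphi^2}+O(\varphi^{-4})\;.
\end{equation}
The field grows beyond $\varphi_{cr}$, and the expansion remains of phantom type.

This case already contains exact solutions that meet the exit criterion of Eq.~(\ref{WY}). Take any smooth metric $\bar g$ on the three-torus, with arbitrary scalar and tensor parts, and choose the data
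\begin{equation}
g_{ij}=\ell^2\bar g_{ij}\;,\quad \varphi=\varphi_0\;,\quad K_{ij}=0\;,\quad \Pi=\big(\tfrac23m^2-{\cal R}_{ii}\big)^{1/2}\;.
\end{equation}
For large $\ell$ these are real, and by Eq.~(\ref{Wch}) they solve both constraints with the potential $\frac12m^2\varphi^2$. As $\ell\to\infty$, $U(0)$ tends to a value of order $\varphi_0^{-3}$, uniformly over observers. For large $\varphi_0$ and $\ell$, every observer therefore inflates forever and obeys Eq.~(\ref{late}). On the other hand, for $\bar g_{ij}=e^{2\zeta}\delta_{ij}$ linear theory assigns $|\Phi|\simeq2|\zeta|/\varphi^2$ to the frozen mode. Since $\zeta$ is arbitrary, $3\langle\Phi^2\rangle$ can exceed unity for as many e-folds as we wish. Reaching this value signals the failure of the second order expansion, and does not imply an exit.

Quantum noise is not bounded, but its typical size in our units is $W$. Let $\xi_n$ be the supremum of $F_{ex}/W$ over $n\leq N\leq n+1$. It may be restricted to the times before $U$ first exceeds $\alpha$, since only these were used above. We assume Gaussian tails,
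\begin{equation}\label{tail}
{\rm Prob}(\xi_n>x)\leq Ae^{-x^2/A}\qquad\text{for all $n$ and all $x>0$},
\end{equation}
with a constant $A$. No independence between different times is required.

The assumption is modeled on linear theory. Coarse-grain a massless field $\psi$ on de Sitter space with a smooth window $\Theta(k/aH)$ that falls from 1 to 0 between $k=aH$ and $k=2aH$. The source is $(\ddot\Theta+3H\dot\Theta)\psi_k+2\dot\Theta\dot\psi_k$, and it is supported in that shell. For Gaussian mode amplitudes with the vacuum variance, this source divided by $H^3$ is a smooth Gaussian field of $(N,y)$. Its law is stationary in $N$ and independent of $H$. A norm of a Gaussian field has Gaussian tails~\cite{Fer}, which gives Eq.~(\ref{tail}).

Let $\varphi_0\geq\varphi_*$ and $U(0)\leq\sigma$. Fix $H_1\geq W(\varphi_0)$ and define $\varphi_1$ by $W(\varphi_1)=H_1$. Since $W/\varphi$ increases, $W/H_1\leq\varphi/\varphi_1$ for $\varphi\leq\varphi_1$. If $\xi_n\leq\sigma/H_1$ for $n=0,\dots,N-1$, then Eqs.~(\ref{hyp}) and (\ref{noexit}) hold until $N$ e-folds have passed or $W$ has reached $H_1$. Summing Eq.~(\ref{tail}) over $n$ and restoring units, we obtain
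\begin{equation}\label{prob}
{\rm Prob}\big(\text{exit within $N$ e-folds, before $W$ reaches $H_1$}\big)\leq AN\exp\Big(-\frac{\sigma^2}{8\pi A}\,\frac{m_{pl}^2}{H_1^2}\Big).
\end{equation}
Here any failure of Eq.~(\ref{noexit}) counts as an exit. Because $\sigma$ is independent of $m$, the bound covers the self-reproducing regime $m^{-1/2}\ll\varphi\ll m^{-1}$, in which the noise exceeds the classical climb and $\varphi$ is no longer a good clock.

Tensor perturbations, which were left open in Ref.~\cite{WY}, need no separate treatment. They and all their couplings are contained in $K$ and $\Gamma$. In particular, with $W$ and $\varphi$ constant, Eq.~(\ref{main}) applies to pure gravity with a cosmological constant. A secular screening by gravitons~\cite{TW} could then occur only if the local source $F$ itself became large.

\section{Discussions}

We have bounded the back reaction of scalar and tensor perturbations in the exact field equations, with new modes arriving at all times. The local expansion rate forgets each mode exponentially fast, so the growth of the infrared phase space has no cumulative effect on its relation to the field. In the chaotic phantom model, sources obeying Eq.~(\ref{hyp}) never produce an exit. For noise with Gaussian tails, an exit far below the Planck scale is improbable until an exponentially large number of e-folds has passed.

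The result has definite limits. The initial inhomogeneity must be small on the Hubble scale, although its infrared amplitude is free, and strongly inhomogeneous regions may behave differently~\cite{SBW}. We have not computed numerical values of the constants. The size of the source is a hypothesis: Eq.~(\ref{tail}) is supported by linear theory and is not derived from a quantum theory of the phantom field, whose vacuum decay~\cite{Carr} would contribute to $S_{\mu\nu}$. For vacuum noise the hypothesis fails near the Planck scale. The threshold of Ref.~\cite{WY} lies in that regime, since $V(\varphi_{cr})=\frac34m_{pl}^4$, and there neither calculation controls the quantum theory. At lower densities a graceful exit needs a different ingredient, such as a second field~\cite{Piao}, which makes the source large or violates Eq.~(\ref{cond}).

\end{document}
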